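\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ta}{Theorem 1}
\newtheorem*{tb}{Theorem 2}
\newtheorem*{tc}{Theorem 3}
\newtheorem*{co}{Corollary}
\newtheorem*{LA}{Theorem (Tits)}

\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A local characterization of shadow spaces]{A local characterization of shadow
spaces at the end nodes of tree diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a connected gamma space with projective singular subspaces which is
locally a Grassmann space $A_{n-1,j}(\K)$, for any $n$ and $j$. Then $\Gamma$ is a
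quotient of a shadow space of a building. No parapolar axiom is needed, and the same
holds when the Grassmann space is replaced by the shadow space, at any node, of a thick
building whose diagram is a simply laced tree. Let now $\Gamma$ be parapolar and locally
$A_{n-1,4}(\K)$, with $n\ge 7$. Onofrei obtained $2$-convex subspaces of type $D_{6,6}$
from the Weak Hexagon Axiom. We show that this axiom, as stated, is never satisfied,
that the subspaces exist without it, and that they are always $2$-convex if and only if
$n=7$. For every $j\ge4$ we give conditions, sharp for large $n$, for the existence and
the $2$-convexity of the subspaces of type $D_{j+2,j+2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper characterizes, by their point residues alone, the point-line geometries
attached to an end node of a building whose diagram is a tree. The motivating case is
the node $0$ of the following diagram, where $2\le j\le n-2$:

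\begin{center}
\begin{picture}(260,58)(0,0)
\put(0,37){$(\,Y_{n,j}\,)$}
\multiput(70,40)(45,0){5}{\circle{5}}
\put(85,37){$\cdots$}\put(220,37){$\cdots$}
\put(117.5,40){\line(1,0){40}}\put(162.5,40){\line(1,0){40}}
\put(160,37.5){\line(0,-1){25}}\put(160,10){\circle*{5}}
\put(68,47){\scriptsize $1$}\put(106,47){\scriptsize $j-1$}
\put(158,47){\scriptsize $j$}\put(196,47){\scriptsize $j+1$}
\put(241,47){\scriptsize $n-1$}\put(166,7){\scriptsize $0$}
\end{picture}
\end{center}

Here the point residue is the Grassmann space $A_{n-1,j}(\K)$ of $j$-subspaces of
$\K^n$, with $\K$ a field. Onofrei \cite{on} proved that a parapolar space with this
residue is a homomorphic image of a truncated building when $j=3$ and $n\ge7$. She
reached the same conclusion for $j=4$ and $n=7$ or $n\ge9$ under an additional axiom on
hexagons. Shult's later work \cite{hair} covers parapolar spaces with arbitrary $j$. We
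dispense with the parapolar hypothesis and allow any tree.

A partial linear space is \emph{paraprojective} if any three pairwise collinear points
lie on a line or in a subspace which is a projective plane. Let $T$ be a finite tree
with at least three nodes, read as a simply laced Coxeter diagram. Let $0$ be an end
node and $j$ its neighbour. A \emph{space of local type $(T,0)$} is a connected
paraprojective space in which the lines and planes on each point form the $j$-shadow
space of a thick building of type $T\setminus\{0\}$.

For a building $\Delta$ of type $T$, let $\Gamma(\Delta)$ be its $0$-shadow space. If
$G$ is a group of automorphisms of $\Delta$ preserving the type $0$, let $\disp(G)$ be
the least distance $d(x,gx)$ in the collinearity graph, where $x$ is a point and
$1\ne g\in G$. It is $\infty$ for $G=1$.

\begin{ta}
A point-line space has local type $(T,0)$ if and only if it is isomorphic to
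$\Gamma(\Delta)/G$, where $\Delta$ is a thick building of type $T$ and $G$ is a group of
automorphisms of $\Delta$, preserving the type $0$, with $\disp(G)\ge4$.
\end{ta}

Over a finite field the hypothesis can be put on a graph. The \emph{$q$-clique
extension} of a graph is obtained by replacing each vertex with a clique of size $q$ and
each edge with a complete bipartite graph.

\begin{co}
Assume that $T$ is not a path and that $T\setminus\{0\}$ is spherical. Let $\Lambda$ be
the $q$-clique extension of the collinearity graph of the $j$-shadow space of type
$T\setminus\{0\}$ over $\F_q$. The connected graphs which are locally $\Lambda$ are
collinearity graphs of spaces of local type $(T,0)$. There is exactly one such graph if
$T$ is spherical, and there are infinitely many otherwise.
\end{co}

We return to $T=Y_{n,j}$. A space of local type $(T,0)$ whose residues are defined over
$\K$ is called \emph{locally $A_{n-1,j}(\K)$}. A \emph{half-spin subspace} of such a
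space $\Gamma$ is a subspace isomorphic to $D_{j+2,j+2}(\K)$ whose singular subspaces of
dimension $j+1$ are maximal singular subspaces of $\Gamma$. Theorems 1 and 2 of
\cite{on} place each symplecton in a $2$-convex subspace of this kind, for $j=3$ and
$j=4$ respectively. The second of these theorems assumes the Weak Hexagon Axiom:

\medskip
\noindent\emph{(WHA) If $x_1,\dots,x_6$ is a hexagon without diagonals in the
collinearity graph, and $x_1,x_3$ lie in a symplecton, then $x_1,x_3,x_5$ have a common
neighbour.}
\medskip

We replace it by a condition on the \emph{systole} $\sys(\Gamma)$, the least length of a
closed path which cannot be contracted through triangles. If there is no such path then
$\sys(\Gamma)=\infty$. In Section 5 we prove:

\begin{tb}
Let $3\le j\le n-3$ and let $\Gamma$ be locally $A_{n-1,j}(\K)$. Then $\Gamma$ is
parapolar if and only if $\sys(\Gamma)\ge5$. Assume that this is the case.

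\noindent{\bf a.} $\Gamma$ does not satisfy (WHA).

\noindent{\bf b.} If $\sys(\Gamma)\ge\lfloor j/2\rfloor+3$, and so always when $j\le5$,
every symplecton lies in exactly one half-spin subspace (exactly two if $n=2j$).

\noindent{\bf c.} The half-spin subspaces are $2$-convex if
$\sys(\Gamma)\ge\lfloor j/2\rfloor+4$, and also if $(n,j)=(7,4)$.
\end{tb}

The examples of Section 6 show that neither bound can be lowered.

\begin{tc}
For every field $\K$ there are spaces $\Gamma$, locally $A_{n-1,j}(\K)$, of the
following kinds.

\noindent{\bf a.} For $4\le j\le n-4$, a space which is not parapolar.

\noindent{\bf b.} For $j\ge6$ and $n\ge3j+2$, a parapolar space of systole
$\lfloor j/2\rfloor+2$ for which the conclusion of Theorem 2.b fails.

\noindent{\bf c.} For $j\ge4$ and $n\ge3j+2$, and also for $j=4$ and every $n\ge8$, a
parapolar space of systole $\lfloor j/2\rfloor+3$ with a half-spin subspace which is not
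$2$-convex.
\end{tc}

\noindent\emph{Remarks}:

{\bf 1.} Parapolar spaces, as defined below, are paraprojective
\cite[Lemma 13.4.1]{book}. So Theorem 1 recovers the coverings by buildings in
\cite[Theorem 3]{on}. For parapolar spaces, the strongest earlier result known to us is
Shult's classification under the Haircut Axiom \cite{hair}, which includes those that
are locally Grassmann spaces. The case $A_{7,4}$ is also studied in \cite{on2}. What is
new in Theorem 1 is that neither symplecta nor any other convex subspaces are assumed.
By Theorem 3.a this enlarges the class already for Grassmann residues.

{\bf 2.} Ihringer et al.\ \cite{ihr} recognized from their local graphs the finite polar
spaces of rank at least $3$, the line Grassmannians, and the strong parapolar Lie
incidence geometries of symplectic rank at least $4$ and diameter at most $4$. The
Corollary adds $E_{6,2}(q)$, $E_{7,1}(q)$, $E_{7,2}(q)$, $E_{8,1}(q)$, $E_{8,2}(q)$,
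$E_{8,8}(q)$, and $D_{n,n}(q)$ for $n\ge10$. This completes the list of end nodes in the
simply laced types.

{\bf 3.} The plan of constructing a chamber system and applying the local approach of
Tits \cite{tits} comes from Brouwer and Cohen \cite{loc} and Ronan \cite{ron}; see also
Pasini \cite{pas}. The frames of Section 4 extend a double cover used by Kasikova and
Shult \cite{ks}, \cite[Theorem 3.1]{on2}. The absence of proper quotients of finite
buildings goes back to \cite{apt}. Lemmas 3.1, 3.2 and 5.1 are familiar properties of
shadow spaces (Lemma 3.2 is Chow's theorem in type $A$), and are proved here for
completeness.

{\bf 4.} In \cite{on} the hexagons of (WHA) are called isometrically embedded, and this
is defined there to mean that they have no diagonals. Theorem 2.a refers to that
definition. It is also the one used in the proof of \cite[Proposition 5.7]{on}, whose
hexagon has opposite vertices at distance two.

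{\bf 5.} The assumption on planes cannot be omitted. The affine lines of
$\bigwedge^j\K^n$ with decomposable direction form a gamma space with affine planes and
with point residue $A_{n-1,j}(\K)$. We claim nothing for interior nodes or for multiple
bonds. For $j\ge5$ we do not determine the least $n$ for which the examples in Theorem
3.b and 3.c exist.

\section{Preliminaries and definitions}

\subsection{Point-line spaces}
We write $x^\perp$ for the set of points equal to or collinear with $x$, and
$X^\perp=\bigcap_{x\in X}x^\perp$. A subspace is \emph{$2$-convex} if it contains all
common neighbours of any two of its noncollinear points. A paraprojective space is a
gamma space, and its singular subspaces are projective spaces. Those of dimension $3$
are called \emph{solids}. The lines and planes on a point $x$ form the space $\Res(x)$.
The planes and solids on a line $L$ form the space $\Res(L)$, which is the residue of
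the point $L$ of $\Res(x)$ for every $x\in L$.

A \emph{symplecton} is a $2$-convex subspace which is a nondegenerate polar space of
rank at least $3$. It is the $2$-convex closure of any two of its noncollinear points. A
connected gamma space is \emph{parapolar} if every line, and every pair of noncollinear
points with more than one common neighbour, lies in a symplecton. See \cite{book}.

A \emph{covering} is a surjective map $\psi$ of point sets which, for each point $x$,
induces a graph isomorphism $x^\perp\to\psi(x)^\perp$ taking the lines on $x$ onto the
lines on $\psi(x)$. Paths lift uniquely, and contractible closed paths lift to closed
paths. A connected space is \emph{simply connected} if its systole is infinite.

\subsection{Buildings and shadow spaces}
Buildings are thick. We view them both as chamber systems and as geometries, an object
of type $i$ being a residue of cotype $i$. Isomorphisms may permute the types. A
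\emph{$2$-covering} of connected chamber systems is a type-preserving morphism which
maps each residue of rank at most $2$ isomorphically onto a residue. Automorphisms lift
to the universal $2$-cover, whose deck group is regular on each fibre. We use the
following results of \cite{tits}.

\begin{LA}
Every $2$-covering of a building is an isomorphism. If all residues of rank at most $3$
of a connected chamber system of Coxeter type $T$ are buildings, then its universal
$2$-cover is a building of type $T$.
\end{LA}

A \emph{rooted forest} has one distinguished node in each component. Let $\Delta$ be a
building whose diagram is a rooted forest on the set $I$, with set of roots $O$. The
points of the \emph{shadow space} $\Gamma(\Delta)$ are the residues of type
$I\setminus O$. A line is the set of points meeting an $r$-panel, $r\in O$. This space
is the Cartesian product of the shadow spaces of the components. For the empty forest it
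is a single point.

Suppose that the diagram is a tree with root $r$, and let $N$ be the set of neighbours
of $r$. A point $x$ is itself a building $\Delta_x$, whose diagram we root at $N$. A
residue $L$ of type $I\setminus N$ is the product of an $r$-panel and a building
$\Delta_L$ of type $I\setminus(N\cup\{r\})$, and all its $r$-panels give the same line.
We have $\Delta_L=\prod_{i\in N}\Delta_{L,i}$, where $\Delta_{L,i}$ has as types the
descendants of $i$ and is rooted at the children of $i$.

For each tree and each field $\K$ there is a Kac--Moody building of that type over $\K$
\cite{km}. Every element of its Weyl group, and every symmetry of the diagram, is
induced by an automorphism which stabilizes the standard apartment.

\subsection{Apartments}
Keep the rooted tree, and let $W=\langle s_i\mid i\in I\rangle$ be its Weyl group. Let
$Q$ be the lattice with basis $(\alpha_i)_{i\in I}$ whose Gram matrix is the Cartan
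matrix. We call $(v,v)$ the \emph{norm} of $v$. The group $W$ acts on $Q$ by the affine
isometries
\[ s_i\,m=m+\bigl(\delta_{ir}-(m,\alpha_i)\bigr)\alpha_i . \]
This is the usual action on the weights $\omega_r-m$, so the stabilizer of $0$ is
$W_{I\setminus\{r\}}$ \cite[Proposition 3.12]{kac}. We identify the points of an
apartment $\Sigma$ with the orbit of $0$. The neighbours of $0$ are the vectors
$u\alpha_r$ with $u\in W_{I\setminus\{r\}}$. Hence the difference of two collinear
points has norm $2$.

Retractions onto $\Sigma$ and foldings of $\Sigma$ preserve types and incidence, so they
do not increase distances between points. In particular the distance between two points
of $\Sigma$ can be computed in $\Sigma$.

\section{The geometry $\Gamma(\Delta)$}

\begin{lem}
Let the diagram of $\Delta$ be a rooted tree. Then $\Gamma(\Delta)$ is paraprojective
and simply connected. Its lines correspond bijectively to the residues of type
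$I\setminus N$, and
\[ \Res(x)=\Gamma(\Delta_x),\qquad \Res(L)=\bigsqcup_{i\in N}\Gamma(\Delta_{L,i}). \]
\end{lem}

\begin{proof}
For the moment call the residues of type $I\setminus N$ lines. Those on $x$ are the
points of $\Gamma(\Delta_x)$. Let $L,M$ be lines on $x$, and let $y$ on $L$ and $z$ on
$M$ be points other than $x$ which are equal or collinear. Choose an apartment
containing a chamber $c\in x\cap M$ and a chamber of $y\cap L$. Identify it with $W$ so
that $c=1$. The retraction centred at $c$ sends $z$ to $\alpha_r$ and fixes
$y=u\alpha_r$. Here $u\in W_{I\setminus\{r\}}$ is a chamber of $x\cap L$, which we take
of minimal length.

Apply the letters of a reduced word for $u$ successively to $\alpha_r$. By minimality
each letter $s_i$ adds a positive multiple of $\alpha_i$. Thus
$u\alpha_r-\alpha_r=\sum k_i\alpha_i$, where $k_i$ is at least the number of occurrences
of $s_i$. The norm of this vector is $4-2(\alpha_r,u\alpha_r)=2\sum_{i\in N}k_i$. If
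$y=z$, the vector is zero and $L=M$; so two points lie on at most one line. In general
the norm is at most $2$, and at most one letter of $u$ has its type in $N$.

So if $L\ne M$, both lines meet one $i$-panel of $x$, with $i\in N$. They are then lines
of a residue of type $\{r,i\}$, which is a projective plane. Conversely, any two lines
meeting such a panel lie in such a plane. Hence $\Gamma(\Delta)$ is paraprojective and
$\Res(x)=\Gamma(\Delta_x)$. Applying this to the factors of $\Gamma(\Delta_x)$ gives the
formula for $\Res(L)$. In it, the point of $\Gamma(\Delta_{L,i})$ determined by a
chamber is the plane given by the $\{r,i\}$-residue of that chamber. So the
identification does not depend on $x\in L$.

A closed path is the image of a closed gallery. By the theorem of Tits the gallery can
be contracted through residues of rank $2$. The points meeting such a residue form a
clique, so the path is contractible.
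\end{proof}

\begin{lem}
Let the diagrams of $\Delta$ and $\Delta'$ be rooted forests.

\noindent{\bf a.} Every isomorphism $\varphi:\Gamma(\Delta)\to\Gamma(\Delta')$ is
induced by a unique isomorphism $\Delta\to\Delta'$ taking roots to roots.

\noindent{\bf b.} Suppose that the diagrams are trees, and let $L,L'$ be lines. Let
$\sigma$ be an isomorphism of the rooted trees, and $f:\Delta_L\to\Delta'_{L'}$ an
isomorphism which acts on types as $\sigma$. Then $(\sigma,f)$ is determined by the map
$\Res(L)\to\Res(L')$ which it induces.
\end{lem}

\begin{proof}
We use induction on the rank, ranks $0$ and $1$ being trivial. In (b), the map on the
connected components of $\Res(L)$ determines $\sigma$ on $N$. Part (a), for the smaller
buildings $\Delta_{L,i}$, determines the rest. We prove (a).

{\bf (i).} A \emph{fibre} of the Cartesian product $\Gamma(\Delta)$ is obtained by
fixing all coordinates but one, which is its \emph{direction}. Each plane lies in a
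fibre, and each factor is connected with connected point residues. So two lines lie in
the same fibre exactly when they are joined by a chain of coplanar lines, and $\varphi$
maps fibres onto fibres. Let $x,y$ be collinear, and take a fibre on each, neither
containing $xy$. These have the same direction exactly when a second pair of collinear
points joins them. Hence $\varphi$ induces the same bijection of directions at all
points. It is therefore a product of isomorphisms between factors. If there are several
factors, induction applies.

{\bf (ii).} Let both diagrams be trees. By Lemma 3.1 and induction, the map
$\Res(x)\to\Res(\varphi x)$ is induced by a unique isomorphism
$f_x:\Delta_x\to\Delta'_{\varphi x}$. The union of the $f_x$ is the only possible
extension of $\varphi$. If $x,y\in L$, then $f_x$ and $f_y$ induce the same map on
$\Res(L)$. By (b) they agree on types and on $\Delta_L$. So the map on types is
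independent of $x$, and the union also preserves $r$-adjacency.
\end{proof}

From now on $\Delta$ has type $T$, rooted at the end node $0$. The points of
$\Gamma(\Delta)/G$ are the $G$-orbits of points, and its lines are the images of lines.

\begin{lem}
Let $\disp(G)\ge4$ and let $\psi:\Gamma(\Delta)\to\Gamma=\Gamma(\Delta)/G$ be the
quotient map. Then $\psi$ is a covering, $\Gamma$ has local type $(T,0)$, and
$\sys(\Gamma)=\disp(G)$.

Let $X$ be a $2$-convex subspace of $\Gamma(\Delta)$ of diameter $e$. If
$\disp(G)\ge e+2$, then $\psi$ maps $X$ isomorphically onto a subspace. If
$\disp(G)\ge e+3$, this subspace is $2$-convex.
\end{lem}

\begin{proof}
Let $d(x,y)\le e$. A path of length $k$ from $\psi x$ to $\psi y$ lifts to a path from
$x$ to some $gy$, and $d(y,gy)\le e+k$. So $g=1$ if $e+k<\disp(G)$. Apply this with
$e=2$ and $k\le1$ to the sets $z^\perp$. It shows that $\Gamma$ is a partial linear
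space and that $\psi$ is a covering. By Lemma 3.1, $\Gamma$ has local type $(T,0)$, and
a closed path is contractible exactly when its lifts are closed. This gives the systole.
The assertions on $X$ are the cases $k\le1$ and $k=2$.
\end{proof}

\begin{lem}
Let $g$ be an automorphism of $\Gamma(\Delta)$. The limit
$\lambda(g)=\lim_{k\to\infty}d(x,g^kx)/k$ is independent of the point $x$, and
$d(x,g^kx)\ge|k|\lambda(g)$ for all $x$ and $k$.
\end{lem}

\begin{proof}
The sequence $d(x,g^kx)$ is subadditive, so the limit exists and is the infimum of the
quotients. Replacing $x$ by $y$ changes its terms by at most $2d(x,y)$.
\end{proof}

\section{The chamber system construction}

In this section $\Gamma$ has local type $(T,0)$. Let $N$ be the set of neighbours of $j$
other than $0$, and $H$ the group of symmetries of $T$ fixing $0$. For each point $x$
identify $\Res(x)$ with $\Gamma(B_x)$, where $B_x$ is a building of type
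$T\setminus\{0\}$ rooted at $j$. A line $L$ on $x$ is a point of $\Gamma(B_x)$, and a
plane $\pi$ on $x$ is a line of it. So the buildings $(B_x)_L$ and $(B_x)_\pi$ are
defined.

Let $x,y\in L$. The shadow spaces of $(B_x)_L$ and $(B_y)_L$ are both $\Res(L)$. By
Lemma 3.2.a the identity of $\Res(L)$ is induced by a unique isomorphism
\[ \tau_{xy}:(B_x)_L\longrightarrow(B_y)_L . \]
It acts on types as a symmetry of the rooted forest $T\setminus\{0,j\}$, that is, as an
element of $H$. By uniqueness, $\tau_{yz}\tau_{xy}=\tau_{xz}$ for $x,y,z\in L$.

\begin{lem}
Let $x,y,z$ be points of a plane $\pi$. Then $\tau_{xy}$ induces an isomorphism
$(B_x)_\pi\to(B_y)_\pi$. The relation $\tau_{yz}\tau_{xy}=\tau_{xz}$ holds for these
isomorphisms, and for the corresponding elements of $H$.
\end{lem}

\begin{proof}
The map $\tau_{xy}$ fixes the point $\pi$ of $\Res(xy)$, and the residue of this point
in $(B_x)_{xy}$ is $(B_x)_\pi$. Both sides of the relation fix every solid on $\pi$.
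These solids are the planes on the line $\pi$ of $\Gamma(B_x)$, so Lemma 3.2.b applies.
\end{proof}

A \emph{frame} at $x$ is a pair $\mathbf x=(x,h)$ with $h\in H$. Let $B_{\mathbf x}$ be
the building $B_x$ with its types renamed by $h$. Frames at points $x,y$ of a line are
\emph{compatible} if $\tau_{xy}$ preserves the new types. Each frame at $x$ is
compatible with exactly one frame at $y$.

A \emph{chamber} of $\Gamma$ is a pair $(\mathbf x,c)$, where $c$ is a chamber of
$B_{\mathbf x}$. It determines a flag $x\in L\subset\pi$: here $L$ is the point of
$\Gamma(B_x)$ containing $c$, and $\pi$ is the line given by the $j$-panel of $c$. For
$i\ne0$, two chambers are $i$-adjacent if they have the same frame and are $i$-adjacent
in its building. The chambers $(\mathbf x,c)$ and $(\mathbf y,c')$ are $0$-adjacent if
they have the same line $L$, their frames are compatible, and $c'=\tau_{xy}c$. This is
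an equivalence relation, each class being in bijection with a line.

\begin{lem}
For $|J|\le3$, every $J$-residue of this chamber system is a building, whose diagram is
the restriction of $T$ to $J$.
\end{lem}

\begin{proof}
This is clear if $0\notin J$. Let $0\in J$, and consider the $J$-residue $R$ of a
chamber $(\mathbf x,c)$ with flag $x\in L\subset\pi$.

{\bf (i).} Let $j\notin J$. Then $L$ is constant on $R$. The maps $\tau$ identify the
buildings $(B_y)_L$, $y\in L$, consistently. So $R$ is the product of $L$ and a residue
of $(B_x)_L$.

{\bf (ii).} Let $j\in J$ and $J\cap N=\emptyset$. Then $\pi$ is constant on $R$. For
$y\in\pi$, the chambers of $B_y$ with plane $\pi$ form the product of $(B_y)_\pi$ and
the pencil of lines of $\pi$ on $y$. By Lemma 4.1, the frame $\mathbf x$ extends to
pairwise compatible frames at the points of $\pi$, and the buildings $(B_y)_\pi$ are
identified consistently. So $R$ is the product of the flag system of $\pi$ and a residue
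of $(B_x)_\pi$.

{\bf (iii).} Let $J=\{0,j,i\}$ with $i\in N$. The $\{j,i\}$-residue of $c$ gives a solid
$Z$ on $\pi$. This solid is also the line of $\Res(L)$ given by the $i$-panel of $c$, so
it is unchanged by $0$-adjacency. Thus $Z$ is constant on $R$. Send each chamber of $R$
to its flag in $Z$. This map is an isomorphism on residues of type $\{j,i\}$, and by (i)
and (ii) also on those of types $\{0,i\}$ and $\{0,j\}$. It is a $2$-covering of the
building of $Z$, hence an isomorphism.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1}]
One implication is in Lemma 3.3. For the other, let $\mathcal C$ be a connected
component of the chamber system just constructed. As $\Gamma$ is connected, $\mathcal C$
involves a frame at every point. By Lemma 4.2 and the theorem of Tits, its universal
$2$-cover is a building $\Delta$ of type $T$. The building is thick, because every line
of $\Gamma$ lies in a projective plane with thick pencils.

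A point $\tilde x$ of $\Gamma(\Delta)$ is a $2$-cover of some $B_{\mathbf x}$, so it
maps isomorphically onto it. Put $\psi(\tilde x)=x$. The isomorphism matches the lines
on $\tilde x$ with the lines on $x$, and preserves coplanarity in both directions. Since
$0$-panels map bijectively, so does each line. Hence $\psi$ is a covering.

The group $H$ acts on the chambers of $\Gamma$ by renaming types. The stabilizer $H_0$
of $\mathcal C$ is regular on the frames of $\mathcal C$ at each point. Let $G$ consist
of all lifts to $\Delta$ of elements of $H_0$. Its orbits on points are the fibres of
$\psi$. An element fixing $\tilde x$ fixes $\mathbf x$, so it is a deck transformation.
It then fixes every chamber of $\tilde x$, and is trivial. Closed paths of length at
most $3$ lift to closed paths, so $\disp(G)\ge4$ and $\Gamma\simeq\Gamma(\Delta)/G$.
\end{proof}

\begin{proof}[{\bf Proof of the Corollary}]
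{\bf (i).} Call a point \emph{central} if it is collinear with all other points. A
shadow space has a central point only if its forest is empty or is a path rooted at an
end. Indeed, a product of several factors has no central point; and if $x$ is central
and $y\ne x$, then $xy$ is central in $\Res(y)$, so induction applies. Since $T$ is not
a path, Lemma 3.1 shows that no point residue and no line residue of the $j$-shadow
space has a central point. In that space, therefore, $\{u\}^{\perp\perp}=\{u\}$, and
$\{u,v\}^{\perp\perp}=uv$ for collinear $u,v$.

Take a connected graph which is locally $\Lambda$. For a clique $C$ containing $x$, the
set $C^{\perp\perp}$ is a clique and can be computed inside $x^\perp$. For an edge it
has $q+1$ points; we call it a line. For a triangle not on a line it has $q^2+q+1$
points. As $C'\subseteq C^{\perp\perp}$ implies
$C'^{\perp\perp}\subseteq C^{\perp\perp}$, adjacent points lie on a unique line, and the
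sets of the second kind are projective planes. We obtain a space of local type $(T,0)$,
which is some $\Gamma(\Delta)/G$.

{\bf (ii).} Let $T$ be spherical. There is a unique building of type $T$ with panels of
size $q+1$ \cite{sph}, so it remains to show that $G=1$. Let $p$ be the characteristic
of $\F_q$. For $w\in W$ let $E_w$ be the matrix over $\F_p$, indexed by chambers, with
entry $1$ where the Weyl distance is at most $w$ in the Bruhat order, and $0$ elsewhere.
A panel contains $0$, $1$ or $q+1$ chambers at distance at most $w$ from a given one.
Hence $E_wE_s=E_{\max(w,ws)}$ for each generator $s$.

Put $A=E_vE_{s_0}$, where $v$ is the longest element of $W_{I\setminus\{0\}}$. All large
powers of $A$ equal the all-one matrix $E$. Each $g\in G$ commutes with $A$, so for
large $k$
\[ \tr(gA)=\tr\bigl((gA)^{p^k}\bigr)=\tr E=\sum_{w\in W}q^{\ell(w)}=1 . \]
Thus $gA$ has a nonzero diagonal entry. This means that $d(x,gx)\le1$ for some point
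$x$, so $g=1$.

{\bf (iii).} Let $T$ be nonspherical. Take the Kac--Moody building over $\F_q$, and let
$g$ induce a Coxeter element $w$ on the standard apartment. Then $\ell(w^k)=k|I|$ by
\cite{spe}. Since $W_{I\setminus\{0\}}$ is finite, $\lambda(g)>0$. By Lemmas 3.3 and
3.4, the quotients by $\langle g^k\rangle$ are locally $\Lambda$ for large $k$, and
their systoles are finite and unbounded.
\end{proof}

\section{The class of half-spin subspaces}

In this section $T=Y_{n,j}$ with $3\le j\le n-3$, and $\Gamma=\Gamma(\Delta)/G$ is
locally $A_{n-1,j}(\K)$.

We use the coordinates of the classical Cremona action of $W$. For $m\in\Z^n$ write
$m(U)=\sum_{i\in U}m_i$ and $|m|=\sum_i m_i$, and let $1_U$ be the indicator vector of
$U$. Then $Q=\{m\in\Z^n : j\text{ divides }|m|\}$, with
\[ (m,m')=\sum_i m_im'_i-\frac{j-2}{j^2}\,|m|\,|m'|,\qquad
\alpha_0=1_{\{1,\dots,j\}},\qquad \alpha_i=e_{i+1}-e_i . \]
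The objects of type $b$ of an apartment which are incident with the point $0$ are the
$b$-subsets of $\{1,\dots,n\}$. The line $U$ has the points $0$ and $1_U$. The group $W$
is generated by the permutations of coordinates and the reflections
\[ r_Um=m+c_U(m)1_U,\qquad c_U(m)=1+\frac{j-2}{j}\,|m|-m(U),\qquad |U|=j . \]
If $|U\setminus U'|=k$, then $(1_U,1_{U'})=2-k$. So the neighbours of $1_U$ at distance
two from $0$ are the points
\begin{equation}\label{two}
r_U1_{U'}=1_{U'}+(k-1)1_U,\qquad k\ge2 .
\end{equation}

If $j'\le j$ and $n'-j'\le n-j$, then $Y_{n',j'}$ is a subdiagram of $Y_{n,j}$. The
corresponding embedding of lattices, which we call \emph{padding}, puts $j-j'$
coordinates equal to $|m|/j'$ before $m$, and zeros after it.

For a flag $\Phi$ of $\Delta$ without objects of type $0$ or $j$, let $[\Phi]$ be the
set of points incident with $\Phi$.

\begin{lem}
The set $[\Phi]$ is a $2$-convex subspace of $\Gamma(\Delta)$, whose lines are the lines
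incident with $\Phi$. If $k=2$, the points $0$ and \eqref{two} lie in some $[\Phi]$ with
$\Phi$ of type $\{j-2,j+2\}$. If $k\ge3$, they have only one common neighbour in
$\Gamma(\Delta)$.
\end{lem}

\begin{proof}
A line incident with $\Phi$ has all its points in $[\Phi]$. Let $x,y\in[\Phi]$ be at
distance one or two, and let $L$ be the first line of a shortest path from $x$ to $y$.
We must show that $L$ is incident with each $Y\in\Phi$.

Take an apartment containing the flags $\{x,L\}$ and $\{y,Y\}$, and retract the path
onto it from a chamber on $\{x,L\}$. Choose coordinates with $x=0$, $Y=\{1,\dots,b\}$
and $L=U$. Then $y$ is $1_U$ or has the form \eqref{two}. Since
$y\in W_{I\setminus\{b\}}\,0$, its coefficient at $\alpha_b$ is zero. For a $j$-set $V$
the coefficient of $1_V$ at $\alpha_b$ is $\min(b,j)-|V\cap Y|\ge0$. So it vanishes for
$V=U$, which means that $U$ and $Y$ are incident.

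If $k=2$, the flag $\Phi=\{U\cap U',U\cup U'\}$ is fixed by $r_U$ and $r_{U'}$, so both
points lie in $[\Phi]$. If $k\ge3$, the vector \eqref{two} determines $k$ by its sum,
and it determines $U$ as the set of its coordinates exceeding $1$. Use the retraction
from a chamber on $\{0,U\}$. It sends the line joining $0$ to any common neighbour to
$U$, so that line is $U$. By the gamma property, $U$ carries only one common neighbour.
\end{proof}

If $\Phi$ has type $\{j-2,j+2\}$, then $[\Phi]$ is a polar space of type $D_4$. Call an
object $Y$ a \emph{half-spin object} if it has type $j+2$, or if $n=2j$ and it has type
$j-2$. Then $[Y]$ is a half-spin subspace of $\Gamma(\Delta)$, of diameter
\[ e=\lfloor j/2\rfloor+1 . \]

\begin{prop}
$\Gamma$ is parapolar if and only if $\sys(\Gamma)\ge5$. Its symplecta are then the sets
$\psi[\Phi]$, with $\Phi$ of type $\{j-2,j+2\}$.
\end{prop}

\begin{proof}
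Let $\sys(\Gamma)\ge5$. By Lemmas 3.3 and 5.1 the sets $\psi[\Phi]$ are symplecta, and
every line lies in one. Every quadrangle lifts to a quadrangle, so by Lemma 5.1 each
noncollinear pair with two common neighbours lies in one as well.

Conversely, in a parapolar space a quadrangle without diagonals lies in a polar space of
rank at least $3$. The common neighbours of two opposite vertices form a connected
graph, so the quadrangle is contractible.
\end{proof}

\begin{prop}
Every half-spin subspace $D$ of $\Gamma$ is the isomorphic image of $[Y]$, for some
half-spin object $Y$.
\end{prop}

\begin{proof}
By Lemma 3.1, $D$ is simply connected. So its points and lines lift to a copy
$\widetilde D$ in $\Gamma(\Delta)$. For $x\in\widetilde D$, the lines of $\widetilde D$
on $x$ form a subspace $\mathcal E\simeq A_{j+1,j}(\K)$ of $\Res(x)$. Its
$j$-dimensional singular subspaces are maximal in $\Res(x)$, and any two of them meet in
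exactly one point. They therefore belong to the same family. After dualizing if
necessary when $n=2j$, they correspond to a set $\mathcal Y$ of $(j+1)$-subspaces of
$\K^n$. These meet pairwise in $j$-subspaces, and no $j$-subspace lies in all of them.
Hence they lie in one $(j+2)$-subspace $Y_x$.

Let $U\in\mathcal E$, and let $U'\subset Y_x$ be a $j$-subspace such that $X=U\cap U'$
has dimension $j-1$. Two members of $\mathcal Y$ containing $U$ give two lines of
$\mathcal E$ in the projective plane $Y_x/X$. They generate that plane, so
$U'\in\mathcal E$. By connectedness, $\mathcal E$ consists of all $j$-subspaces of
$Y_x$.

Thus the lines of $\widetilde D$ on $x$ are precisely those incident with the half-spin
object $Y_x$. For such a line $L$, the planes of $\widetilde D$ on $L$ determine $Y_x$
in the residue of $L$. So $Y_x$ is the same object $Y$ for all $x$. As $[Y]$ is
connected, $\widetilde D=[Y]$.
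\end{proof}

\begin{lem}
Let $(n,j)=(7,4)$, let $Y$ be a half-spin object, and let $x,y\in[Y]$. Then $d(u,y)\le3$
for every $u\in x^\perp$.
\end{lem}

\begin{proof}
Take an apartment containing $u$ and $\{y,Y\}$. After retracting from a chamber on
$\{y,Y\}$, we may assume that it contains $x$. Only the case $d(x,y)=3$ needs proof, and
then we can take $x=0$, $y=(2,2,2,2,2,2,0)$ and $u=1_U$. We have $d(u,y)=d(0,r_Uy)$. Up
to order, $r_Uy$ is $(2,2,1,1,1,1,0)$ or $(3,3,3,2,2,2,1)$. The first vector has the
form \eqref{two}. The reflection $r_{\{1,2,3,4\}}$, which moves $0$ to a neighbour,
sends the second to a permutation of the first.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 2}]
The first assertion is Proposition 5.2.

{\bf a.} The function $(m,m)-2|m|/j$ is $W$-invariant, so it vanishes on points. A point
of norm $2$ thus has $|m|=\sum m_i^2=j$, and is some $1_U$. Hence two points of an
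apartment are collinear exactly when their difference has norm $2$. Pad the following
points of type $Y_{6,3}$, each of which is $0$, some $1_U$, or of the form \eqref{two}:
\begin{align*}
x_1&=(0,0,0,0,0,0),& x_2&=(0,0,0,1,1,1),& x_3&=(1,1,0,2,1,1),\\
x_4&=(2,2,1,2,1,1),& x_5&=(2,2,2,1,1,1),& x_6&=(1,1,1,0,0,0).
\end{align*}
Cyclically consecutive differences have norm $2$. The differences for the pairs
$13,14,15,24,25,26,35,36,46$ have norms $4,6,6,6,8,6,6,6,4$. So this hexagon has no
diagonals, and neither has its image in $\Gamma$, because $\disp(G)\ge5$. The points
$x_3$ and $x_5$ have the form \eqref{two} with $k=2$ and $k=3$. By Lemma 5.1, and since
quadrangles lift, $\psi x_1$ and $\psi x_3$ lie in a symplecton, while $\psi x_6$ is the
only common neighbour of $\psi x_1$ and $\psi x_5$. It is not collinear with $\psi x_3$,
so (WHA) fails.

{\bf b.} By Lemma 3.3, each half-spin object $Y$ gives a half-spin subspace $\psi[Y]$.
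By Proposition 5.3 there are no others. Suppose that $\psi[Y]$ contains the symplecton
$\psi[\Phi]$. Translating $Y$ by $G$, we may assume that $[Y]$ and $[\Phi]$ share a
point $x$. Every line on $x$ incident with $\Phi$ is then incident with $Y$, which
forces $Y\in\Phi$. The flag $\Phi$ contains one half-spin object, or two if $n=2j$. In
the latter case the two subspaces have different lines on $\psi x$.

{\bf c.} The first case follows from Proposition 5.3 and Lemma 3.3. Let $(n,j)=(7,4)$,
and let $x,y\in[Y]$ have images at distance two. A path of length two between the images
lifts to $x,u,gy$, with $g\in G$. Lemma 5.4 gives $d(y,gy)\le4$. Hence $g=1$, and
$u\in[Y]$ by Lemma 5.1.
\end{proof}

\section{The proof of Theorem 3}

Let $\Delta$ be the Kac--Moody building of type $Y_{n,j}$ over $\K$. Given a
type-$0$-preserving automorphism $w$ of its standard apartment, choose an automorphism
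$g$ of $\Delta$ inducing it, and put $\Gamma_w=\Gamma(\Delta)/\langle g\rangle$. Suppose
that
\begin{equation}\label{axis}
d(0,w^k0)=kl\qquad\text{for all }k\ge1,
\end{equation}
where $l\ge4$. By Lemmas 3.3 and 3.4, $\Gamma_w$ is locally $A_{n-1,j}(\K)$ and has
systole $l$.

To verify \eqref{axis} we use a form of Noether's reduction by the largest
multiplicities. Call the step from a point $m$ to $m'=r_Um$ \emph{rising} if
$c_U(m)\ge0$, $m'\ne0$, and $m'_i\ge m'_k$ for all $i\in U$, $k\notin U$.

\begin{lem}
For a rising step, $d(0,m')=d(0,m)+1$.
\end{lem}

\begin{proof}
A shortest path from $0$ to $m'$ in the apartment passes through some $1_V$. If
$V\ne U$, choose $i\in U\setminus V$ and $k\in V\setminus U$. The folding onto the
half-apartment where the $i$-th coordinate is at least the $k$-th fixes $0$ and $m'$,
and replaces $k$ by $i$ in $V$. Repeating this, we get a shortest path through $1_U$. So
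$d(0,m')-1=d(1_U,m')=d(0,m)$.
\end{proof}

Consider a sequence of rising steps and permutations of coordinates, starting at $0$.
Every coordinate stays between $0$ and $|m|/j$, the latter being the sum of the numbers
$c_U$ used so far. Hence the steps remain rising after padding.

\begin{lem}
Suppose that $w$ satisfies \eqref{axis} with $l=e+t\ge5$, where $t\in\{1,2\}$. Suppose
also that for some half-spin object $Y$ there is a point $y$ with
\[ 0,y\in[Y],\qquad d(0,y)=e,\qquad d(y,w^{\epsilon}0)\le t
\quad\text{for }\epsilon=1\text{ or }\epsilon=-1 . \]
Then $\Gamma_w$ is as in Theorem 3.b if $t=1$, and as in Theorem 3.c if $t=2$.
\end{lem}

\begin{proof}
The space is parapolar, $e\ge3$, and $d(\psi0,\psi y)\le t$. If $t=1$, then $[Y]$ does
not map isomorphically onto a subspace. Take a flag $\Phi\ni Y$ of type $\{j-2,j+2\}$.
By Proposition 5.3 and the proof of Theorem 2.b, the symplecton $\psi[\Phi]$ lies in no
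half-spin subspace (in at most one if $n=2j$). If $t=2$, then $\psi[Y]$ is a half-spin
subspace by Lemma 3.3. Its points $\psi0$ and $\psi y$ are noncollinear and have a
common neighbour in $\Gamma_w$, but none in $\psi[Y]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 3}]
{\bf (i).} Let $j\ge4$ be even. Divide the coordinates into two or more blocks, each of
size $j$ or $j+2$. On a block $V$ of size $j$ the \emph{move} is $r_V$. A block $P$ of
size $j+2=2e$ is split into pairs $P_1,\dots,P_e$, and the move is the product $z$ of
the $e$ reflections $r_{P\setminus P_i}$. Their roots are pairwise orthogonal, so they
commute and none of them changes the number $c$ of another.

Let the point $m\ge0$ be constant on blocks. Let it have the value $a$ on the block to
be moved, and attain its maximum $b$ on another block. Then $|m|/j\ge a+b$. For each
$j$-subset $U$ of the first block,
\[ c:=c_U(m)\ge1+(j-2)b-2a\ge1+2(b-a) . \]
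So $c>0$ and $a+c>b$, and the move $r_V$ is rising. After the $i$-th step of $z$, the
coordinates in $P_1\cup\dots\cup P_i$ equal $a+(i-1)c$, and the other coordinates in $P$
equal $a+ic$. So these steps are rising too. The resulting point is again constant on
blocks, with its maximum on the block just moved. Thus, starting at $0$ and moving the
blocks cyclically, we make only rising steps.

For (a), take $(n,j)=(8,4)$, two blocks $V_1,V_2$, and $w=(r_{V_2}r_{V_1})^2$. Then
\eqref{axis} holds with $l=4$. Padding gives all cases $4\le j\le n-4$.

Next take blocks $P,V_1,\dots,V_t$, with $t\in\{1,2\}$, and put
$w=r_{V_t}\cdots r_{V_1}z$. Then \eqref{axis} holds with $l=e+t$. The point $y=z0$ lies
in $[P]$, and $d(0,y)=e$, $d(y,w^{-1}0)\le t$. At most $3j+2$ coordinates are used.
Padding gives all larger $n$, and also the odd value $j+1$, which has the same $e$.
Lemma 6.2 now proves (b), and (c) for $n\ge3j+2$.

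\medskip
{\bf (ii).} Let $(n,j)=(9,4)$, so that $c_U(m)=1+|m|/2-m(U)$. We write subsets as
strings of digits. Let $C$ be the set of points with
\[ m_1\ge\dots\ge m_9\ge0,\qquad c_{1456}(m)\ge0 . \]
It contains $0$. We describe five rising steps which lead from $C$ back to $C$.

Let $m\in C$. Apply the commuting reflections $r_{4567},r_{4589},r_{6789}$ in this
order. Their numbers $c_U(m)$ are
\begin{align*}
c&=c_{1456}(m)+m_1-m_7,\\
c'&=c+m_6+m_7-m_8-m_9,\\
c''&=c'+m_4+m_5-m_6-m_7,
\end{align*}
all nonnegative. The first step is rising because $m_7+c\ge m_1$, and the second because
$m_9+c'\ge m_6+c$. Put $s=2+m_1+m_2+m_3$. After the third step the last six coordinates
are
\[ s-m_5,\quad s-m_4,\quad s-m_7,\quad s-m_6,\quad s-m_9,\quad s-m_8 . \]
As $s-m_4=m_5+c+c'\ge m_1$, this step is rising as well. A fixed permutation now gives
the nonincreasing vector
\[ \zeta m=(s-m_9,\;s-m_8,\;\dots,\;s-m_4,\;m_1,\;m_2,\;m_3). \]

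Define $\rho\in W$ by
\[ \rho u=(u_6+b,\;u_7+b,\;u_8+b,\;u_9+b,\;u_1,\dots,u_5),\qquad b=c_{6789}(u). \]
Here $b=c_{1678}(u)+u_1-u_9$. So if $u\ge0$ is nonincreasing and $c_{1678}(u)\ge0$, then
the step $r_{6789}$ is rising and $\rho u$ is nonincreasing. Substitution gives
\begin{align*}
2c_{1678}(\zeta m)&=6+m_1+m_2+3m_3+m_4+m_9-m_5-m_6-m_7-m_8,\\
c_{1678}(\rho u)&=2+u_1+u_5-u_6,\\
2c_{1456}(\rho^2\zeta m)&=(2+m_2+m_3-m_1)\\
&\qquad+(m_4-m_6)+(m_5-m_7)+(m_8-m_9).
\end{align*}
For $m\in C$ and $u=\zeta m$ all three are nonnegative; for the last one note that
$2+m_2+m_3-m_1\ge2c_{1456}(m)$. Hence $w=\rho^2\zeta$ maps $C$ into $C$ and satisfies
\eqref{axis} with $l=5$. Lemma 6.2 applies with $Y=\{4,\dots,9\}$ and
$y=\zeta^{-1}0=2\cdot1_Y$, since $d(y,w^{-1}0)=d(0,\rho^{-2}0)\le2$. Padding gives (c)
for $j=4$ and all $n\ge9$.

\medskip
{\bf (iii).} Let $(n,j)=(8,4)$. The norm of $v$ is $\sum(v_i-|v|/8)^2$. Modulo the
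all-one vector $\mathbf 1$, the vectors of norm $2$ in $Q$ are the $1_U$ and the
$e_i-e_k$. So the linear function $f(m)=m_7+m_8-|m|/4$ changes by at most $1$ between
collinear points of the apartment. Put
\[ z=r_{1234}\,r_{1256}\,r_{3456},\qquad \theta=r_{1234}\,r_{5678},\qquad
\iota m=\frac{|m|}{4}\,\mathbf 1-m . \]
The map $\iota$ is the symmetry of the diagram followed by the reversal of the
coordinates. Substitution gives
\[ f(zm)=-f(m)-3,\qquad f(\theta m)=f(m)-2,\qquad f(\iota m)=-f(m). \]
So $w=z\iota\theta$ satisfies $f(wm)=f(m)-5$, and $d(0,w^k0)\ge5k$. Let
$Y=\{1,\dots,6\}$ and $y=z0\in[Y]$. Then $d(0,y)=3$ and $d(y,w0)=d(0,\theta0)\le2$. Thus
\eqref{axis} holds with $l=5$, and Lemma 6.2 completes the proof.
\end{proof}

\begin{thebibliography}{20}
\bibitem{apt} A.E. Brouwer, A.M. Cohen, Some remarks on Tits geometries, with an
appendix by J. Tits, {\it Indag. Math.} {\bf 45} (1983), 393--402.
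\bibitem{loc} A.E. Brouwer, A.M. Cohen, Local recognition of Tits geometries of
classical type, {\it Geom. Dedicata} {\bf 20} (1986), 181--199.
\bibitem{ihr} F. Ihringer, P. Jansen, L. Lambrecht, Y. Neyt, D. Rijpert, H. Van
Maldeghem, M. Victoor, Local recognition of the point graphs of some Lie incidence
geometries, arXiv:2310.09649.
\bibitem{kac} V.G. Kac, {\it Infinite Dimensional Lie Algebras}, third edition,
Cambridge University Press (1990).
\bibitem{ks} A. Kasikova, E. Shult, Point-line characterizations of Lie geometries,
{\it Adv. Geom.} {\bf 2} (2002), 147--188.
\bibitem{on} S. Onofrei, A characterization of two classes of locally truncated diagram
geometries, {\it Adv. Geom.} {\bf 4} (2004), 469--495; arXiv:0711.4366.
\bibitem{on2} S. Onofrei, On a space related to the affine building of type $E_7$,
arXiv:0711.4766.
\bibitem{pas} A. Pasini, Extending locally truncated chamber systems by sheaves,
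{\it Adv. Geom.}, special issue (2003), S75--S104.
\bibitem{ron} M.A. Ronan, Extending locally truncated buildings and chamber systems,
{\it Proc. London Math. Soc.} (3) {\bf 53} (1986), 385--406.
\bibitem{book} E.E. Shult, {\it Points and Lines: Characterizing the Classical
Geometries}, Springer (2011).
\bibitem{hair} E.E. Shult, Parapolar spaces with the ``Haircut'' Axiom,
{\it Innov. Incidence Geom.} {\bf 15} (2017), 265--286.
\bibitem{spe} D.E. Speyer, Powers of Coxeter elements in infinite groups are reduced,
{\it Proc. Amer. Math. Soc.} {\bf 137} (2009), 1295--1302.
\bibitem{sph} J. Tits, {\it Buildings of Spherical Type and Finite BN-Pairs}, Lecture
Notes in Math. 386, Springer (1974).
\bibitem{tits} J. Tits, A local approach to buildings. In {\it The Geometric Vein},
Springer (1981), 519--547.
\bibitem{km} J. Tits, Uniqueness and presentation of Kac--Moody groups over fields,
{\it J. Algebra} {\bf 105} (1987), 542--573.
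\end{thebibliography}

\end{document}
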